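\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\In}{In}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{pro}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A counting proof for the counterexamples to\\ a conjecture on graph inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\In(G)=(n^+(G),n^0(G),n^-(G))$ record how many adjacency eigenvalues of a
graph $G$ are positive, zero and negative. Chen and Li disproved the conjecture
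$2n^+(G)\le n^-(G)(n^-(G)+1)$ by means of reduced graphs $W_k$ $(k\ge5)$ with
\[
        \In(W_k)=\left(\binom k2+1,\ 0,\ k-1\right).
\]
These graphs and their inertia go back to Charles, Farber, Johnson and
Kennedy-Shaffer. In this note, we obtain the inertia by counting the neighbours
of a vertex in a triangle. The count is independent of $k$, and no
characteristic polynomial, matrix inverse or Schur complement is needed. We also
show that deleting any one vertex of $W_k$ leaves a reduced graph for which the
conjectured bound is an equality.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph of order $n$ with adjacency matrix
$A(G)$. Its \emph{inertia} $\In(G)=(n^+(G),n^0(G),n^-(G))$ lists the numbers of
positive, zero and negative eigenvalues of $A(G)$, with multiplicity. We call $G$
\emph{reduced} if the open neighbourhoods of its vertices are nonempty and
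pairwise distinct. The entry of a vector $\mb x$ at a vertex $v$ is written
$\mb x(v)$.

The question of how large $n^+(G)$ can be for a given $n^-(G)$ goes back to
Torga\v{s}ev~\cite{Torgasev1985,Torgasev1992}. For primitive strongly regular
graphs, the absolute bound of Delsarte, Goethals and Seidel~\cite{DGS} gives a
quadratic estimate. Akbari, Elphick, Kumar, Pragada and Tang~\cite{AkbariEtAl}
suggested that this estimate requires no assumption on the graph.

\begin{conj}[\cite{AkbariEtAl}]\label{c-1}
All graphs $G$ satisfy
\begin{equation}\label{e-1}
        2n^+(G)\le n^-(G)(n^-(G)+1).
\end{equation}
\end{conj}

Their paper also contains a question about equality in (\ref{e-1}) and a weaker
conjecture.

\begin{pro}[\cite{AkbariEtAl}]\label{q-1}
Can a reduced graph $G$ have $n^-(G)=4$ and $n^+(G)=10$?
\end{pro}

\begin{conj}[\cite{AkbariEtAl}]\label{c-2}
All graphs $G$ of order $n$ satisfy
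\begin{equation}\label{e-2}
        2n\le (n-n^+(G))(n-n^+(G)+3).
\end{equation}
\end{conj}

Chen and Li~\cite{ChenLi} refuted both conjectures with the graphs $W_k$ defined
in Section~\ref{s-2}, and solved Problem~\ref{q-1} by removing a vertex from
$W_5$. As noted by Elphick, Kumar, Pragada and Spier~\cite{ElphickEtAl}, the same
graphs had appeared in work of Charles, Farber, Johnson and
Kennedy-Shaffer~\cite[Section~5]{CharlesEtAl}, who proved that $W_k$ has exactly
$k-1$ nonpositive eigenvalues for $k\ge5$. A different construction
in~\cite{ElphickEtAl} gives graphs with $n^+=\Theta((n^-)^{7/3})$.

The proof in~\cite{ChenLi} finds the whole characteristic polynomial of $W_k$
from three invariant subspaces. The proof in~\cite{CharlesEtAl} compares $A(W_k)$
with the block belonging to a $k$-clique; we discuss the Schur complement form of
this comparison in Section~\ref{s-4}.

In this note, we give a shorter route to the theorem of Chen and Li, including
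the exact inertia for every $k\ge5$. As in~\cite{CharlesEtAl}, the clique
supplies the negative eigenvalues. For the positive ones we use $\binom k2$
triangles and one copy of $K_5$. On the span of their indicator vectors, the
quadratic form of $W_k$ is visibly a sum of squares.

\section{The graphs \texorpdfstring{$W_k$}{Wk}}\label{s-2}

Fix $k\ge5$ and put $N=\binom k2$. The graph $W_k$ consists of a clique
$\{a_1,\ldots,a_k\}$ and one further vertex $b_S$ for each $2$-subset $S$ of
$\{1,\ldots,k\}$. The neighbours of $b_S$ are the $a_i$ with $i\in S$ and the
$b_T$ with $T\cap S=\varnothing$. So $W_k$ has order $N+k$. We abbreviate
$A(W_k)$ to $A$.

We need one standard fact, valid for every graph $G$.
\begin{itemize}
\item[$(*)$] If the form $\mb x\tp A(G)\mb x$ is positive definite on a subspace
of dimension $d$, then $n^+(G)\ge d$. If it is negative definite there, then
$n^-(G)\ge d$.
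\end{itemize}
In the first case the subspace has trivial intersection with the span of the
eigenvectors for nonpositive eigenvalues, and that span has dimension
$n-n^+(G)$. The second case is symmetric.

\begin{prop}\label{p-1}
If $k\ge5$, then $\In(W_k)=(N+1,\,0,\,k-1)$.
\end{prop}

\begin{proof}
For $S=\{i,j\}$, let $\mb t_S$ be the indicator vector of the triangle
$\{a_i,a_j,b_S\}$. Then $(A\mb t_S)(v)$ is the number of neighbours of $v$ in
this triangle. A vertex of the triangle has two. Any other $a_l$ also has two,
namely $a_i$ and $a_j$. Any other $b_T$ has one, namely $a_l$ if $S\cap T=\{l\}$,
and $b_S$ if $S\cap T=\varnothing$. Summing over the triangle of $T$, we get
\[
        \mb t_T\tp A\mb t_S=5+\delta_{ST},
\]
where $\delta_{ST}$ is $1$ if $S=T$ and $0$ otherwise. Let $\mb w$ equal
$\frac12$ on $a_1,\ldots,a_5$ and $0$ elsewhere. Then
\[
        \mb w\tp A\mb t_S=5\cdot\tfrac12\cdot2=5,\qquad
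        \mb w\tp A\mb w=5\cdot4\cdot\tfrac14=5.
\]
Hence $\mb x=c\,\mb w+\sum_S y_S\mb t_S$ satisfies
\begin{equation}\label{e-3}
        \mb x\tp A\mb x=5\Bigl(c+\sum_S y_S\Bigr)^2+\sum_S y_S^2,
\end{equation}
which is positive unless $c$ and all the $y_S$ vanish. Thus the $N+1$ vectors
$\mb w,\mb t_S$ are linearly independent, and the form is positive definite on
their span $P$. By $(*)$, $n^+(W_k)\ge N+1$.

The vectors supported on the clique with entries summing to zero form a space of
dimension $k-1$. On this space,
\begin{equation}\label{e-4}
        \mb x\tp A\mb x=\Bigl(\sum_i\mb x(a_i)\Bigr)^2-\sum_i\mb x(a_i)^2
        =-\mb x\tp\mb x,
\end{equation}
so $n^-(W_k)\ge k-1$. The two lower bounds add up to the order of $W_k$.
Therefore both are exact, and $n^0(W_k)=0$.
\end{proof}

\begin{prop}\label{p-2}
Every graph $G$ with $n^0(G)=0$ is reduced.
\end{prop}

\begin{proof}
The rows of $A(G)$ are the indicator vectors of the neighbourhoods, and the rows
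of a nonsingular matrix are nonzero and distinct.
\end{proof}

\begin{thm}[\cite{ChenLi}; see also~\cite{CharlesEtAl}]\label{t-1}
Let $k\ge5$. Then $W_k$ is reduced, has inertia
$\bigl(\binom k2+1,\,0,\,k-1\bigr)$, and violates Conjecture~\ref{c-1}.
\end{thm}

\begin{proof}
Propositions~\ref{p-1} and~\ref{p-2} give the first two assertions. For the
third,
\[
        2n^+(W_k)=k(k-1)+2>k(k-1)=n^-(W_k)\bigl(n^-(W_k)+1\bigr).\qedhere
\]
\end{proof}

\begin{rem}
As observed in~\cite{ChenLi}, Conjecture~\ref{c-2} fails as well. For $W_k$, the
left side of (\ref{e-2}) is $k^2+k$ and the right side is $(k-1)(k+2)=k^2+k-2$.
\end{rem}

\section{The case \texorpdfstring{$n^-(G)=4$}{n-=4}}

To solve Problem~\ref{q-1}, Chen and Li compute a second characteristic
polynomial, that of $W_5-a_1$. The space $P$ makes this unnecessary, and handles
every $k$ and every deleted vertex.

\begin{prop}\label{p-3}
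If $k\ge5$ and $v$ is any vertex of $W_k$, then $W_k-v$ is reduced and
$\In(W_k-v)=(N,\,0,\,k-1)$. In particular, $W_k-v$ gives equality
in~\eqref{e-1}.
\end{prop}

\begin{proof}
The quadratic form of $W_k-v$ is the restriction of $\mb x\tp A\mb x$ to the
hyperplane $\mb x(v)=0$. This hyperplane meets $P$ in dimension at least $N$, so
$n^+(W_k-v)\ge N$. Since $W_k-v$ has order $N+k-1$, the inertia will follow from
$n^-(W_k-v)\ge k-1$, and Proposition~\ref{p-2} will then show that the graph is
reduced.

If $v$ is outside the clique, then (\ref{e-4}) gives this bound. If $v$ is in the
clique, we use the familiar eigenvectors of the Kneser graph induced by the
$b_S$, which also appear in~\cite{ChenLi}. Given real numbers $z_1,\ldots,z_k$
with sum zero, let $\mb x$ vanish on the clique and set
$\mb x(b_{\{i,j\}})=z_i+z_j$. The pairwise sums determine the $z_i$, so these
vectors form a space of dimension $k-1$. Each $l\notin S$ belongs to $k-3$ of the
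$2$-subsets disjoint from $S$, whence
\[
        (A\mb x)(b_S)=(k-3)\sum_{l\notin S}z_l=-(k-3)\,\mb x(b_S).
\]
Thus $\mb x\tp A\mb x=-(k-3)\,\mb x\tp\mb x$, and $(*)$ gives the bound.
\end{proof}

\begin{cor}[\cite{ChenLi}]
The answer to Problem~\ref{q-1} is yes.
\end{cor}

\begin{proof}
By Proposition~\ref{p-3}, each graph $W_5-v$, including $W_5-a_1$, is reduced
with inertia $(10,0,4)$.
\end{proof}

\section{Conclusion}\label{s-4}

Theorem~\ref{t-1} rests on the two identities (\ref{e-3}) and (\ref{e-4}). The
hypothesis $k\ge5$ serves only to provide the five vertices that carry $\mb w$.
The individual eigenvalues, which are determined in~\cite{ChenLi}, are neither
needed nor obtained.

The closest alternative is to start from the clique block, as
in~\cite{CharlesEtAl}, and eliminate it. The shortest way we know to do so is as
follows. Let $C$ be the incidence matrix of points and $2$-subsets, and let $I$
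and $J$ denote identity and all-ones matrices. One writes the Kneser block as
$J+I-C\tp C$, inverts the clique block $J-I$, and evaluates the Schur complement
\[
        J+I-C\tp C-C\tp\Bigl(\frac{1}{k-1}J-I\Bigr)C=I+\frac{k-5}{k-1}J.
\]
One then finds the inertias of this matrix and of $J-I$, and adds them by
Haynsworth's formula~\cite{Haynsworth}. This elimination amounts to subtracting
$2/(k-1)$ from each $\mb t_S$ at every clique vertex, so as to make it
$A$-orthogonal to the clique. The proof of Proposition~\ref{p-1} shows that
orthogonality can be dispensed with. The inverse, the matrix identities and the
inertia formula are then replaced by one count of neighbours, which is the same
for all $k$.

\end{document}
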